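\documentclass{lmcs}

\keywords{Generalized automata, Wheeler automata, FM-index, succinct data structures, pattern matching.}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cnt}{cnt}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Wheeler Generalized Automata with Labels of Arbitrary Length]{An FM-index for Wheeler Generalized Automata with Labels of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In a generalized automaton, an edge carries a string instead of a single character. Cotumaccio [STACS 2024] showed that a Wheeler generalized deterministic automaton can be stored in $\ee \log \sigma (1+o(1)) + O(e)$ bits while supporting pattern matching in $O(m \log\log \sigma)$ time, provided that every label has constant length. Here $e$ is the number of edges, $\ee$ is the total length of their labels, $\sigma$ is the alphabet size and $m$ is the pattern length.

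We remove the restriction on the labels. For labels of any length, we solve pattern matching queries in $O(m \log (2 + \log \sigma / \log\log \ee))$ worst-case time. This is never worse than the previous bound, and it is $O(m)$ for polylogarithmic alphabets. Our index always takes $O(\ee \log \sigma)$ bits, and it takes $(1+o(1))\, \ee \log \sigma$ bits whenever $e = o(\ee \log \sigma)$, which is exactly the range in which some encoding can achieve that size.

The proof has two parts. We first associate an interval of strings with every edge, and we show that the prefixes of a pattern fall in at most $m$ such intervals in total. We then show that, once the left endpoints of the intervals are stored, the right endpoints cost only a lower-order number of bits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Generalized automata, whose edges are labeled with strings, go back to Eilenberg~\cite{eilenberg}. Their deterministic version was studied by Giammarresi and Montalbano~\cite{giammarresi}: in a \emph{generalized deterministic finite automaton (GDFA)}, no label leaving a state is a prefix of another label leaving that state. String labels arise whenever non-branching paths are contracted, as in Patricia trees and in the graphs used for pangenomics. Such labels can be very long, and different edges can have very different lengths.

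The \emph{String Matching in Labeled Graphs (SMLG)} problem asks for the states that are reached by a path whose label ends with a given pattern. On general graphs, matching a pattern requires essentially quadratic time under standard hypotheses~\cite{equi}. On \emph{Wheeler} automata~\cite{gagie}, whose states can be sorted according to the strings that reach them, the problem can be solved by an extension of the FM-index~\cite{fm}. Cotumaccio~\cite{cotumaccio} introduced Wheeler GDFAs and proved the following theorem. Throughout the paper, $e$ is the number of edges, $\ee$ is the total length of the labels, $r$ is the maximum length of a label and $\sigma$ is the size of the alphabet.

\begin{thm}[\cite{cotumaccio}]\label{thm:old}
If $r = O(1)$ and $\sigma \le \ee^{O(1)}$, then a Wheeler GDFA has an encoding of $\ee \log \sigma (1+o(1)) + O(e)$ bits on which the SMLG problem and the acceptance problem for a string of length $m$ are solved in $O(m \log\log\sigma)$ time.
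\end{thm}

The hypothesis $r = O(1)$ is built into the method. For every character of the pattern, the algorithm of~\cite{cotumaccio} examines each label length from $1$ to $r$, and for each length the encoding keeps bit strings with at least one bit per state. The case of unbounded $r$ is left open there, and the later extension to $\epsilon$-transitions~\cite{epsilon} also assumes $r = O(1)$. Nor can one simply subdivide the edges and use a conventional index, because some Wheeler GDFAs are not equivalent to any conventional Wheeler automaton~\cite{cotumaccio}.

We prove that no hypothesis on $r$ is needed.

\begin{thm}[FM-index of Wheeler GDFAs with arbitrary labels]\label{thm:main}
Let $\A$ be a Wheeler GDFA with $2 \le \sigma \le \ee^{O(1)}$, and let
\[
\lambda = \max \Big\{ \log \sigma,\ \min \big\{ \sqrt{\ee / e},\ \log\log \ee \big\} \Big\}.
\]
Then $\A$ has an encoding of
\[
\ee \log \sigma \left( 1 + O\left( \frac{\log (2\lambda)}{\lambda} \right) \right)
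\]
bits on which the SMLG problem for a pattern $\alpha$ of length $m$ is solved in
\[
O\left( m \log \left( 2 + \frac{\log \sigma}{\log\log \ee} \right) \right)
\]
worst-case time. The same time suffices to decide whether $\A$ recognizes $\alpha$.
\end{thm}

Neither bound depends on $r$. The query time is $O(m \log\log \sigma)$ for every alphabet and $O(m)$ for $\sigma \le (\log \ee)^{O(1)}$. It matches what optimal rank queries~\cite{bn} give for conventional Wheeler automata (see~\cite{tunneling}). The space bound can be restated as follows.

\begin{cor}\label{cor:space}
The encoding of Theorem~\ref{thm:main} takes:
\begin{enumerate}
\item $\ee \log \sigma + O(\ee \log (2 \log \sigma))$ bits;
\item $(1+o(1))\, \ee \log \sigma$ bits whenever $e = o(\ee \log \sigma)$;
\item at most $(1+\delta)\, \ee \log \sigma + c_\delta\, e$ bits for every $\delta > 0$, where $c_\delta$ does not depend on $r$.
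\end{enumerate}
\end{cor}

If $r = O(1)$, then $\ee = O(e)$, so point 1 gives back the space bound of Theorem~\ref{thm:old}. A counting argument (Proposition~\ref{prop:lower}) shows that the condition in point 2 is necessary for every encoding, and that in point 3 the constant $c_\delta$ must grow as $\delta$ tends to $0$.

In the first part of the paper (Section~\ref{sec:matching}), we describe the search. Every state has an \emph{infimum string}. These strings were introduced for Wheeler DFAs by Conte et al.~\cite{conte} (see also~\cite{kim}), and Maso, Prezza and Tosoni~\cite{maso} recently observed that, together with the supremum strings, they settle a query on a Wheeler DFA up to one candidate state. In a GDFA, the difficulty is to decide about that candidate, because up to $r$ partial matches may be traveling along edges at the same time. We do not follow these partial matches. Instead, we associate an interval of strings with every edge, so that an interval stabbing query detects a partial match at the moment it reaches the end of its edge. By determinism, this happens at most $m$ times.

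Stored directly, the two endpoints of these intervals would take two copies of every label. In the second part of the paper (Section~\ref{sec:compression}), we show that one copy is enough. We represent the endpoints in the style of the XBWT~\cite{xbwt} and of Belazzougui's succinct Aho--Corasick automaton~\cite{belazzougui}, and we encode most right endpoints by differences, as in compressed suffix arrays~\cite{sadakane}. The main step is Lemma~\ref{lem:gaps}, which proves that these differences are small on average. It is similar in spirit to Simon's linear bound on the nontrivial transitions of a string-matching automaton~\cite{simon}, and its proof uses a long-path decomposition~\cite{bender}. In Section~\ref{sec:index}, we assemble the index.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Strings and Automata}

Let $\Sigma = \{0, 1, \dots, \sigma - 1\}$ and let $z = \sigma - 1$. We denote by $\Sigma^\infty$ the set of all finite and left-infinite strings over $\Sigma$, by $\epsilon$ the empty string, and by $z^\omega$ the left-infinite string $\cdots zzz$. We write $\rho \dashv \xi$ if the finite string $\rho$ is a suffix of $\xi$. The set $\Sigma^\infty$ is totally ordered by the \emph{co-lexicographic order} $\preceq$: strings are compared from right to left, and a proper suffix of a string is smaller than that string. The smallest string is $\epsilon$ and the largest is $z^\omega$. For $\rho \in \Sigma^*$ and $\xi, \xi', \eta \in \Sigma^\infty$, we have
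\begin{align}
\rho \dashv \xi &\iff \rho \preceq \xi \preceq z^\omega \rho, \label{eq:suffix}\\
\xi \rho \preceq \eta \prec \xi' \rho &\iff \eta = \eta' \rho \text{ for some $\eta'$ with } \xi \preceq \eta' \prec \xi'. \label{eq:shift}
\end{align}
Logarithms are in base 2. By concavity, if $t \le T$ and $a_1, \dots, a_t$ are nonnegative reals with sum at most $A$, then
\begin{equation}\label{eq:concavity}
\sum_{i = 1}^t \log (1 + a_i) \le T \log (1 + A/T).
\end{equation}

A \emph{GDFA} is a tuple $\A = (Q, E, s, F)$, where $Q$ is a finite set of states, $E \subseteq Q \times Q \times \Sigma^+$ is a finite set of edges, $s$ is the initial state and $F$ is the set of final states. An edge $(u, v, \rho)$ goes from $u$ to $v$ and has label $\rho$. If two distinct edges leave the same state, then neither label is a prefix of the other. Every state is reachable from $s$ and can reach $F$. Let $I_u$ be the set of labels of the paths from $s$ to $u$, and let $\mathcal{W}(\A) = \bigcup_{u \in Q} I_u$. The recognized language is $\bigcup_{u \in F} I_u$.

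\begin{defi}[\cite{cotumaccio}]
A GDFA is \emph{Wheeler} if its states can be numbered $1, \dots, n$ in such a way that $u < v$, $\beta \in I_u$ and $\gamma \in I_v$ imply $\beta \prec \gamma$. The \emph{SMLG problem} on input $\alpha \in \Sigma^*$ asks for the set
\[
G_\dashv(\alpha) = \{ u \in Q \mid \alpha \dashv \beta \text{ for some } \beta \in I_u \}.
\]
\end{defi}

From now on, $\A$ is a Wheeler GDFA and we identify each state with its number. Thus $s = 1$ and $n \le e + 1$. The set $G_\dashv(\alpha)$ is an interval of states and, as in~\cite{cotumaccio}, we return its endpoints.

\subsection{Data Structures}

We work in the word RAM model with words of $w = \Theta(\log \ee)$ bits, and we assume $\ee \ge 4$. We use the following known results, omitting an additive $O(w)$ bits from each of them.

\begin{lem}\label{lem:tools}
Let $t, N \le \ee^{O(1)}$ and $1 \le b = O(w)$.
\begin{enumerate}
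\item \cite{clark} A bit string of length $t$ can be stored in $O(t)$ bits with constant-time access, rank and select. Hence a nondecreasing sequence of $t$ integers in $[0, N]$ can be stored in $O(t + N)$ bits so that in constant time we can access an element or count the elements not exceeding a given value.
\item \cite{elias} A set of $t$ integers in $[0, 2^b N]$ can be stored in $tb + O(t + N)$ bits with constant-time access to its $i$-th smallest element. (Store the $b$ low bits of each element, and apply point 1 to the high parts.)
\item \cite{fischer} For an array of $t$ integers, there is a structure of $O(t)$ bits that returns in constant time the position of a maximum in any given range, without reading the array.
\item \cite{pt} For a set of $t$ integers of $b$ bits, there is a structure of $O(t)$ words that finds the predecessor of a given integer, and its rank in the set, in $O(\log (2 + b/\log w))$ time.
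\end{enumerate}
\end{lem}

The next two lemmas are also known in substance; see~\cite{delpratt} for the first and~\cite{grossi, bn} for the second. We prove them in the form that we need.

\begin{lem}\label{lem:sums}
Positive integers $a_1, \dots, a_t$ with sum at most $\ee^{O(1)}$ can be stored in $O(\sum_i \log (2 a_i) + \sqrt{\ee})$ bits so that every prefix sum, and hence every $a_i$, is available in constant time.
\end{lem}

\begin{proof}
Concatenate the binary representations of $a_1, \dots, a_t$ and of a final dummy number, and mark their starting positions in a bit string. Cut the concatenation into chunks of $\lceil (\log \ee)/5 \rceil$ bits. For each chunk, store in $O(\log \ee)$ bits the sum of the numbers that start before it. To compute $a_1 + \dots + a_i$, find the position where the $(i+1)$-th number starts. The numbers that start earlier in the same chunk lie entirely in that chunk. Their sum is read from a table of $O(\sqrt{\ee})$ bits indexed by the chunk, its marks and the position within it.
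\end{proof}

\begin{lem}\label{lem:rank}
Let $N \le \ee^{O(1)}$ and $1 \le b = O(w)$. Let $K$ be a set of at most $N$ integers in $[0, 2^b N]$ whose $i$-th smallest element is available in constant time. With $O(N \log (2b) + \sqrt{\ee})$ additional bits, we can count the elements of $K$ not exceeding a given $x$ in $O(\log (2 + b/\log w))$ time.
\end{lem}

\begin{proof}
Group the elements $y \in K$ into buckets according to $\lfloor y / 2^b \rfloor$. By Lemma~\ref{lem:tools}(1), $O(N)$ bits suffice to find the range of ranks of the bucket of $x$. Within this bucket only the $b$ low bits matter. Let $k = \lceil \sqrt{w} \rceil$, and say that an element belongs to level $j \in \{0, 1, 2\}$ if its rank is a multiple of $k^j$. In each bucket that has elements of level 2, we store them by Lemma~\ref{lem:tools}(4). There are at most $N/w$ such elements overall, so this takes $O(N)$ bits. After one predecessor query, it remains to locate $x$ among at most $k$ consecutive elements of level 1, and then among at most $k$ consecutive elements of level 0.

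For each of these two levels, store the lengths of the longest common prefixes of the $b$-bit low parts of consecutive elements. This takes $O(N \log (2b))$ bits. The values for at most $k$ consecutive elements occupy $o(\log \ee)$ bits, and they determine the Patricia trie of those elements. Using them as part of a table index, we extract the bits of $x$ at the branching positions of the trie, with one lookup for each of the $O(1)$ pieces of $\lceil (\log \ee)/4 \rceil$ bits of $x$. Another lookup performs the blind descent in the trie, and returns the index of an element $y$ that has a longest common prefix with $x$. We retrieve $y$ and find the first position where it differs from $x$. This position, the bit of $x$ there, the index of $y$ and the trie determine the rank of $x$, which a last lookup returns. The tables take $O(\sqrt{\ee})$ bits.
\end{proof}

\section{Wheeler GDFAs: Pattern Matching}\label{sec:matching}

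In this section, we reduce the SMLG problem to comparisons between the prefixes of the pattern and a fixed collection of strings.

\subsection{Infimum Strings}

Let $I \subseteq \Sigma^*$ be nonempty. Start from $\rho = \epsilon$ and, as long as $\rho \notin I$, replace $\rho$ with $c\rho$, where $c$ is the smallest character such that $c\rho$ is a suffix of a string in $I$. We denote by $\inf I$ the finite or left-infinite string that this process builds. By construction:
\begin{itemize}
\item every finite suffix of $\inf I$ is a suffix of a string in $I$;
\item if $\inf I$ is finite, then it belongs to $I$;
\item $\inf (I\rho) = (\inf I) \rho$ for every $\rho \in \Sigma^*$.
\end{itemize}
The string $\inf I$ is the greatest lower bound of $I$ in $\Sigma^\infty$. It is a lower bound because we always choose the smallest character and stop as early as possible. No $\xi \succ \inf I$ is a lower bound. This is clear if $\inf I$ is finite. Otherwise, $c\rho \dashv \inf I$ and $c'\rho \dashv \xi$ for some string $\rho$ and characters $c < c'$, and any string of $I$ ending with $c\rho$ is smaller than $\xi$.

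Let $\mu_u = \inf I_u$ for $1 \le u \le n$, and let $\mu_{n+1} = z^\omega$. Note that $\mu_1 = \epsilon$.

\begin{lem}\label{lem:infima}
The following statements hold.
\begin{enumerate}
\item If $\beta \in I_u$, then $\mu_u \preceq \beta \prec \mu_{u+1}$. In particular, $\mu_1 \prec \mu_2 \prec \dots \prec \mu_{n+1}$.
\item If $(u, v, \rho) \in E$, then $\mu_v \preceq \mu_u \rho \prec \mu_{v+1}$.
\item For every $2 \le v \le n$, there exists $(u, v, \rho) \in E$ such that $\mu_v = \mu_u \rho$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item We only need to prove that $\beta \prec \mu_{u+1}$, which is clear for $u = n$. For $u < n$, the string $\beta$ is smaller than every string in $I_{u+1}$, so $\beta \preceq \mu_{u+1}$. If equality held, then $\mu_{u+1}$ would be finite and $\beta$ would belong to $I_{u+1}$, a contradiction.
\item From $I_u \rho \subseteq I_v$ we obtain $\mu_v \preceq \mu_u \rho$. For any $\beta \in I_u$, point 1 gives $\mu_u \rho \preceq \beta \rho \prec \mu_{v+1}$.
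\item The set $I_v$ is the union of the finitely many sets $I_u \rho$ with $(u, v, \rho) \in E$, so its greatest lower bound is the smallest of the strings $\mu_u \rho$. \qedhere
\end{enumerate}
\end{proof}

For $\xi \in \Sigma^\infty$, let $q(\xi)$ be the largest state $u \le n$ such that $\mu_u \preceq \xi$. By Lemma~\ref{lem:infima}, $q(\beta) = u$ for every $\beta \in I_u$. We attach two bits to every $\alpha \in \Sigma^*$:
\[
f(\alpha) = 1 \iff q(\alpha) \in G_\dashv(\alpha), \qquad\qquad g(\alpha) = 1 \iff \alpha \in \mathcal{W}(\A).
\]
In particular, $f(\epsilon) = g(\epsilon) = 1$. The next lemma is a one-sided form, for GDFAs, of the observation in~\cite{maso} mentioned in the introduction.

\begin{lem}\label{lem:answer}
For every $\alpha \in \Sigma^*$, we have
\[
G_\dashv(\alpha) = \{ u \mid q(\alpha) + 1 - f(\alpha) \le u \le q(z^\omega \alpha) \}.
\]
Moreover, $\A$ recognizes $\alpha$ if and only if $g(\alpha) = 1$ and $q(\alpha) \in F$.
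\end{lem}

\begin{proof}
If $\beta \in I_u$ ends with $\alpha$, then $\alpha \preceq \beta \preceq z^\omega \alpha$, so $q(\alpha) \le u \le q(z^\omega \alpha)$. Conversely, if $q(\alpha) < u \le q(z^\omega \alpha)$, then $\alpha \prec \mu_u \preceq z^\omega \alpha$. By~\eqref{eq:suffix}, $\alpha$ is a suffix of $\mu_u$, and so of a string in $I_u$. The remaining state $q(\alpha)$ is accounted for by $f(\alpha)$. The last statement holds because $\alpha$ can belong to $I_u$ only for $u = q(\alpha)$.
\end{proof}

\subsection{Covering Edges}

It remains to compute $f$ and $g$. To this end, we associate an interval of strings with every edge.

\begin{defi}
An edge $(u, v, \rho)$ \emph{covers} $\alpha \in \Sigma^*$ if $\mu_u \rho \preceq \alpha \prec \mu_{u+1} \rho$. By~\eqref{eq:shift}, this means that $\alpha = \alpha' \rho$ for some $\alpha'$ with $q(\alpha') = u$.
\end{defi}

\begin{lem}\label{lem:recurrence}
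Let $\alpha \in \Sigma^+$. We have $f(\alpha) = 1$ if and only if some edge $(u, v, \rho)$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] it covers $\alpha = \alpha' \rho$, and $f(\alpha') = 1$;
\item[(b)] $\alpha \prec \mu_u \rho \preceq z^\omega \alpha$ and $\mu_u \rho \prec \mu_{q(\alpha) + 1}$.
\end{enumerate}
We have $g(\alpha) = 1$ if and only if some edge $(u, v, \rho)$ covers $\alpha = \alpha' \rho$ with $g(\alpha') = 1$.
\end{lem}

\begin{proof}
$(\Longleftarrow)$ Assume (a). Then $u = q(\alpha')$ and some $\beta' \in I_u$ ends with $\alpha'$. Hence $\beta' \rho \in I_v$ ends with $\alpha$, and
\[
\mu_v \preceq \mu_u \rho \preceq \alpha \preceq \beta' \rho \prec \mu_{v+1}.
\]
Thus $v = q(\alpha)$ and $f(\alpha) = 1$. Now assume (b). Then $\mu_{q(\alpha)} \preceq \alpha \prec \mu_u \rho \prec \mu_{q(\alpha)+1}$, so $v = q(\alpha)$ by Lemma~\ref{lem:infima}(2). By~\eqref{eq:suffix}, $\alpha$ is a suffix of $\mu_u \rho = \inf (I_u \rho)$, and so of a string in $I_u \rho \subseteq I_v$. Again $f(\alpha) = 1$.

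$(\Longrightarrow)$ Let $v = q(\alpha)$ and let $\beta \in I_v$ end with $\alpha$. Since $\beta \ne \epsilon$, we can write $\beta = \beta' \rho$, with $(u, v, \rho) \in E$ and $\beta' \in I_u$. We have $\mu_u \rho \preceq \beta \preceq z^\omega \alpha$ and $\mu_u \rho \prec \mu_{v+1}$, so (b) holds if $\alpha \prec \mu_u \rho$. Otherwise, $\mu_u \rho \preceq \alpha \preceq \beta \prec \mu_{u+1} \rho$, and the edge covers $\alpha = \alpha' \rho$. Since $q(\alpha') = u$ and $\alpha' \dashv \beta'$, we obtain $f(\alpha') = 1$.

Lastly, $\alpha \in \mathcal{W}(\A)$ if and only if $\alpha = \alpha' \rho$ for some $(u, v, \rho) \in E$ and $\alpha' \in I_u$. The condition $\alpha' \in I_u$ is equivalent to $g(\alpha') = 1$ and $q(\alpha') = u$.
\end{proof}

\begin{exa}
Let $\Sigma = \{a, b, c\}$ with $a \prec b \prec c$, and consider two states with the edges $(1, 2, a)$, $(2, 2, bb)$ and $(2, 2, c)$. Then $\mu_1 = \epsilon$, $\mu_2 = a$ and $\mu_3 = c^\omega$. Take the pattern $cbbb$. We have $f(c) = 1$ by (b), since $\mu_2 c = ac$ ends with $c$. No longer prefix satisfies (b). No edge covers $cb$, so $f(cb) = 0$. The loop $bb$ covers both $cbb$ and $cbbb$, so $f(cbb) = f(c) = 1$ and $f(cbbb) = f(cb) = 0$. Hence $G_\dashv(cbb) = \{2\}$ and $G_\dashv(cbbb) = \emptyset$.
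\end{exa}

Many edges may cover a single prefix of the pattern. The total over all prefixes, however, is small. Let $\alpha_k$ denote the prefix of $\alpha$ of length $k$.

\begin{lem}\label{lem:count}
If $|\alpha| = m$, then there are at most $m$ pairs consisting of an integer $1 \le k \le m$ and an edge that covers $\alpha_k$.
\end{lem}

\begin{proof}
If $(u, v, \rho)$ covers $\alpha_k$, let $j = k - |\rho|$, so that $0 \le j < m$. Then $u = q(\alpha_j)$, and $\rho$ is a prefix of $\alpha[j+1, m]$. By determinism, at most one edge leaving $q(\alpha_j)$ has this property. Hence $j$ determines the edge, and so it also determines $k$.
\end{proof}

\section{Wheeler GDFAs: Compression}\label{sec:compression}

To apply Lemma~\ref{lem:recurrence}, we must locate each $\alpha_k$ among the strings $\mu_u \rho$ and $\mu_{u+1} \rho$. We will do so by a recurrence on $k$, which requires storing some prefixes of these strings as well. In this section, we choose these prefixes and prove the two estimates that let us store them compactly.

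\subsection{Nodes and Keys}

Fix an integer $h \ge 1$, the \emph{block length}. For large alphabets, and for automata with short labels, we will take $h = 1$. Larger values serve to spend less than one extra bit per character when the alphabet is small.

A \emph{node} is a pair $x = (u, \pi)$, where $\pi$ is a prefix of the label of an edge leaving $u$. Its \emph{length} is $|\pi|$, and its \emph{endpoints} are
\[
\lo(x) = \mu_u \pi, \qquad \hi(x) = \mu_{u+1} \pi.
\]
Let $U$ consist of $\epsilon$, $z^\omega$ and the endpoints of all nodes of positive length. Then $|U| \le 2\ee + 2$. By Lemma~\ref{lem:infima}(3), $U$ contains every $\mu_u$. Therefore $U$ is \emph{closed}: deleting the last character of a nonempty string of $U$ gives a string of $U$.

We only store a part of $U$. For an edge $(u, v, \rho)$ and a prefix $\pi$ of $\rho$, we call $(u, \pi)$ a \emph{block node} of the edge if $|\pi|$ is a positive multiple of $h$, and a \emph{tail node} of the edge if $|\pi| > h \lfloor |\rho|/h \rfloor$. The node $(u, \rho)$ is always of one of these two kinds. Let $V \subseteq U$ consist of $\epsilon$, $z^\omega$ and the endpoints of all block nodes and tail nodes. Then $V$ contains every $\mu_u$, and its size $N$ satisfies
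\begin{equation}\label{eq:N}
N \le 2 + 2\ee/h + 2e(h - 1).
\end{equation}
Let $V_B$ consist of $z^\omega$ and the endpoints of the block nodes, and let $V_T = V \setminus (V_B \cup \{\epsilon\})$. Note that $|V_T| \le 2e(h-1)$. For $\xi \in \Sigma^\infty$, define
\[
\rk(\xi) = |\{ y \in V \mid y \preceq \xi \}|.
\]
Thus $\rk(\epsilon) = 1$ and $\rk(z^\omega) = N$. For $y \in V$, we have $y \preceq \xi$ if and only if $\rk(y) \le \rk(\xi)$.

Every $y \in V_B$ can be written as $y = y'C$, with $|C| = h$ and $y' \in V$. Every $y \in V_T$ can be written in the same way with $|C| = 1$. In both cases, let
\[
\key(y) = \psi(C) N + \rk(y'), \qquad \text{where } \psi(C) = \sum_{i = 1}^{|C|} C[i]\, \sigma^{i-1}.
\]
On strings of equal length, $\psi$ preserves the co-lexicographic order. Hence $\key$ is strictly increasing on $V_B$, with values in $[1, \sigma^h N]$, and on $V_T$, with values in $[1, \sigma N]$. Let $\cnt_B(t)$ and $\cnt_T(t)$ be the number of strings with key at most $t$ in $V_B$ and in $V_T$, respectively.

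\begin{lem}\label{lem:lf}
Let $\xi = \xi_1 c$, with $c \in \Sigma$ and $\xi_1 \in \Sigma^\infty$. Then
\[
\rk(\xi) = 1 + \cnt_T\big(cN + \rk(\xi_1)\big) + \cnt_B(t),
\]
where $t = \psi(C) N + \rk(\xi_2)$ if $\xi = \xi_2 C$ with $|C| = h$, and $t = \psi(0^{h - |\xi|} \xi) N$ if $|\xi| < h$.
\end{lem}

\begin{proof}
The first term counts $\epsilon$. Let $y = y'C' \in V_B$, with $|C'| = h$. If $\xi = \xi_2 C$, then $y \preceq \xi$ exactly when $C' \prec C$, or $C' = C$ and $\rk(y') \le \rk(\xi_2)$. Since all ranks lie in $[1, N]$, this says that $\key(y) \le t$. If $|\xi| < h$, then $y \preceq \xi$ exactly when $C' \prec 0^{h - |\xi|} \xi$, which again says that $\key(y) \le t$. The strings of $V_T$ are counted in the same way.
\end{proof}

\subsection{Widths}

If both endpoints of a node $x$ are in $V$, its \emph{width} is $\wid(x) = \rk(\hi(x)) - \rk(\lo(x))$. This is the number of strings $y \in V$ with $\lo(x) \preceq y \prec \hi(x)$, so it is at least $1$. The next lemma shows that we can afford to store a width and a length for every edge.

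\begin{lem}\label{lem:widths}
Let $x_1, \dots, x_t$ be distinct nodes with endpoints in $V$, and let $\ell_i$ be the length of $x_i$. If $t \le e$ and $\sum_i \ell_i \le \ee$, then
\[
\sum_{i = 1}^t \big( \log (2 \wid(x_i)) + \log (\ell_i + 1) \big) = O\big(e \log (2\ee/e)\big).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:concavity}, $\sum_i \log (\ell_i + 1) \le e \log (1 + \ee/e)$. Now fix a length $\ell$, and suppose that $\lo(x) \preceq y \prec \hi(x)$ for a node $x = (u, \pi)$ of length $\ell$. By~\eqref{eq:shift}, $y = y' \pi$ with $q(y') = u$, so $y$ and $\ell$ determine $x$. Hence the widths of the nodes of length $\ell$ add up to at most $N$. Setting $a_i = \wid(x_i)/(\ell_i + 1)^2$, we obtain
\[
\sum_i a_i \le N \sum_{\ell \ge 0} \frac{1}{(\ell+1)^2} \le 2N = O(\ee).
\]
Since $\log \wid(x_i) \le \log (1 + a_i) + 2 \log (\ell_i + 1)$, another application of~\eqref{eq:concavity} concludes the proof.
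\end{proof}

\subsection{Gaps}

Storing a key of $V_B$ explicitly takes about $h \log \sigma$ bits. We can do this for $\ee/h$ keys, but $V_B$ may be twice as large. We therefore split it into three parts.

A block node is \emph{private} if it is a block node of exactly one edge, and it is \emph{shared} otherwise. Number the block nodes of an edge $1, 2, \dots$ by increasing length. If one of them is private, then so are all the following ones, so it makes sense to speak of the \emph{first private node} of the edge. Define
\begin{align*}
X &= \{z^\omega\} \cup \{ \lo(x) \mid x \text{ is a block node} \} \cup \{ \hi(x) \mid x \text{ is a shared block node} \},\\
P &= \{ \hi(x) \mid x \text{ is the first private node of an edge} \} \setminus X,\\
D &= V_B \setminus (X \cup P).
\end{align*}
Count each block node once for every edge to which it belongs. The total is at most $\ee/h$, and every shared node is counted at least twice. Consequently,
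\begin{equation}\label{eq:sizes}
|X| \le 1 + \ee/h, \qquad |P| \le e, \qquad |D| \le \ee/h.
\end{equation}
For every $y \in P \cup D$, fix a private node $x$ with $\hi(x) = y$, and call it the \emph{witness} of $y$. If $y \in P$, we choose a first private node. If $y \in D$, the witness cannot be a first private node.

Let $y \in D$ have witness $x$. Since $\lo(x) \in V_B$ and $\lo(x) \prec y$, the string $y$ has a predecessor $y^-$ in $V_B$. Define $\gap(y) = \key(y) - \key(y^-)$. The following lemma is the core of the space bound. Note that its estimate does not involve $\sigma$ or $r$.

\begin{lem}\label{lem:gaps}
We have $\sum_{y \in D} \log (2 \gap(y)) = O\big( (\ee/h) \log (2h) \big)$.
\end{lem}

\begin{proof}
Let $y \in D$. Write its witness as $(u, \pi C)$ with $|C| = h$, and let $(u, v, \rho)$ be the only edge to which the witness belongs. Suppose that the first private node of this edge is its $o$-th block node, and denote that node by $(u, \pi_0)$. Then $|\pi_0| = oh$, and $\pi_0$ is a prefix of $\pi$. Define
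\[
t(y) = |\pi|/h - o + 1 \ge 1, \qquad \theta(y) = \min \{1,\ t(y)/o\}.
\]
Our main goal is the weighted bound
\begin{equation}\label{eq:weighted}
\sum_{y \in D} (\gap(y) - 1)\, \theta(y)^2 \le 4|U|.
\end{equation}

\emph{Skips.} We have $\mu_u \pi C \preceq y^- \prec y = \mu_{u+1} \pi C$. By~\eqref{eq:shift}, $y^- = y''C$ for some $y''$ with $\mu_u \pi \preceq y'' \prec \mu_{u+1} \pi$, and $y'' \in V$ because $y^- \in V_B$. Hence $\gap(y) - 1$ is the number of strings $\xi \in V$ such that $y'' \prec \xi \prec \mu_{u+1} \pi$. We call each such pair $(y, \xi)$ a \emph{skip}, and we give it weight $\theta(y)^2$. The left-hand side of~\eqref{eq:weighted} is the total weight of all skips.

Every skip satisfies $y^- \prec \xi C \prec y$. Thus the string $\xi C$ determines $y$, as its successor in $V_B$, and it also determines $\xi$. It follows that the skips with $\xi C \in U$ have total weight at most $|U|$.

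We call the other skips, those with $\xi C \notin U$, \emph{terminal}. For a terminal skip, \eqref{eq:shift} allows us to write $\xi = \eta \pi$ with $q(\eta) = u$, and $\eta \in U$ because $U$ is closed. We will use the following fact.

\begin{quote}
$(\ast)$ If two terminal skips have the same string $\eta$, and the string $\pi_0$ of one is a prefix of the string $\pi_0$ of the other, then they coincide.
\end{quote}
Indeed, they have the same state $u = q(\eta)$. The node given by the shorter $\pi_0$ is private and belongs to both edges, so they have the same edge $(u, v, \rho)$. Since $\eta \pi \in U$, $\eta \pi C \notin U$ and $U$ is closed, $\pi$ is the longest prefix of $\rho$ such that $|\pi|$ is a multiple of $h$ and $\eta \pi \in U$. This determines $\pi$ and $C$, and hence $y$ and $\xi$.

\emph{Long paths.} Let $H$ be the directed graph on $U$ with an arc labeled $C'$ from $\zeta$ to $\zeta C'$ whenever $|C'| = h$ and $\zeta C' \in U$. Every vertex has at most one incoming arc. The \emph{height} of a vertex is the supremum, possibly infinite, of the number of vertices in a walk starting from it. For each vertex with outgoing arcs, choose one that leads to a vertex of maximum height, and call it \emph{preferred}. The preferred arcs partition $U$ into cycles and paths, where a path may be a single vertex. Denote by $|\Pi|$ the number of vertices of such a path $\Pi$. The last vertex of $\Pi$ has no outgoing arc, and the height increases by one at each step backwards along $\Pi$. Hence every vertex of $\Pi$ has height at most $|\Pi|$. An arc that is not preferred always enters the first vertex of one of these paths.

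Consider a terminal skip. Since $\eta \pi \in U$, there is a walk in $H$ that starts from $\eta$ and spells $\pi$. Its first $o$ arcs lead to $\eta \pi_0$, so this vertex has height at least $t(y)$. We distinguish two cases.
\begin{itemize}
\item The first $o$ arcs are all preferred. Of two walks that start from $\eta$ and only use preferred arcs, one is a prefix of the other. By $(\ast)$, there is at most one such skip for each $\eta$. These skips have total weight at most $|U|$.
\item Otherwise, let the $d$-th arc be the last non-preferred arc among the first $o$. It enters the first vertex of a path $\Pi$, and $\eta \pi_0$ lies on $\Pi$. Therefore $t(y) \le |\Pi|$ and $d \le o$, which gives $\theta(y) \le \min\{1, |\Pi|/d\}$. The pair $(\Pi, d)$ determines $\eta$ and the first $d$ arcs, because incoming arcs are unique. From there up to $\eta \pi_0$ the walk follows $\Pi$. By $(\ast)$, there is at most one such skip for each pair $(\Pi, d)$. These skips have total weight at most
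\[
\sum_\Pi \sum_{d \ge 1} \min \{1, |\Pi|/d\}^2 \le \sum_\Pi 2|\Pi| \le 2|U|.
\]
\end{itemize}
Adding the three contributions, we obtain~\eqref{eq:weighted}.

\emph{Removing the weights.} Strings of $D$ whose witnesses belong to the same edge have distinct values of $t(y)$. Hence an edge contributes at most
\[
\sum_{t = 1}^{o} \log (o/t) = \log (o^o / o!) \le 2o \le 2|\rho|/h
\]
to the sum $\sum_{y \in D} \log (1/\theta(y))$, and the whole sum is at most $2\ee/h$. Since $\theta(y) \le 1$, we have $\gap(y) \le \big(1 + (\gap(y) - 1)\theta(y)^2\big)/\theta(y)^2$. By~\eqref{eq:concavity}, \eqref{eq:sizes} and~\eqref{eq:weighted},
\[
\sum_{y \in D} \log (2\gap(y)) \le \frac{\ee}{h} + \frac{\ee}{h} \log \Big( 1 + \frac{4|U|h}{\ee} \Big) + \frac{4\ee}{h}.
\]
The conclusion follows from $|U| \le 2\ee + 2$.
\end{proof}

\section{The FM-index of a Wheeler GDFA with Arbitrary Labels}\label{sec:index}

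We are now ready to prove Theorem~\ref{thm:main}. In the first step, we describe the encoding and bound its size. In the second step, we implement three auxiliary operations. The third and fourth steps solve the SMLG problem and the acceptance problem.

We start by choosing the block length. Let
\[
\kappa = \min \big\{ \sqrt{\ee/e},\ \log\log \ee \big\} \ge 1, \qquad h = \lceil \kappa / \log \sigma \rceil, \qquad b = \lceil h \log \sigma \rceil, \qquad R = \frac{\ee \log \sigma}{\lambda}.
\]
Since $\lambda = \max \{\kappa, \log \sigma\}$, we have $\lambda \le h \log \sigma \le 2\lambda$ and $\lambda \le \kappa \log \sigma$. Consequently, $\ee/h \le R$ and $\ee/\kappa \le R$. Using $(h-1) \log \sigma < \kappa$ and $\kappa^2 \le \ee/e$, we also obtain
\[
e(h-1) \log \sigma \le e\kappa \le R, \qquad e \log (2\ee/e) = O(\sqrt{e\ee}), \qquad \sqrt{\ee} \le \sqrt{e\ee} \le R.
\]
By~\eqref{eq:N}, $N = O(R)$. Moreover, $h \le b \le 2\lambda + 1 = O(w)$, so every key fits in a constant number of words. We must prove that our encoding takes $\ee \log \sigma + O(R \log (2\lambda))$ bits.

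\subsection{Step 1: Encoding and Space Bound}

All sets of strings are listed in co-lexicographic order. We store the following components.

\begin{enumerate}
\item Two bit strings of length $N$ that mark in $V$ the elements of $V_B$ and the strings $\mu_1, \dots, \mu_{n+1}$; two bit strings that mark $X$ and $P$ in $V_B$; and a bit string that marks the final states. They take $O(R)$ bits.

\item The keys of $X$, stored by Lemma~\ref{lem:tools}(2). By~\eqref{eq:sizes}, they take
\[
(1 + \ee/h)(h \log \sigma + 1) + O(N) = \ee \log \sigma + O(R)
\]
bits. The keys of $V_T$, stored in the same way, take $2e(h-1) \lceil \log \sigma \rceil + O(N) = O(R)$ bits.

\item The information needed for $P$. If $y \in P$ has witness $x = (u, \pi C)$, with $|C| = h$, we call $x' = (u, \pi)$ the \emph{parent} of $x$. List the distinct parents by increasing $\rk(\lo(x'))$, breaking ties by length. Store the nondecreasing sequence of these ranks by Lemma~\ref{lem:tools}(1), and the sequence of the widths by Lemma~\ref{lem:sums}. For every $y \in P$, store by Lemma~\ref{lem:sums} the width of its witness $x$ and the position of $x'$ among the parents whose left endpoint is $\lo(x')$.

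This position is at most $|\pi| + 1$, because a node is determined by its left endpoint and its length. The witnesses belong to distinct edges, so Lemma~\ref{lem:widths} applies both to the witnesses and to the distinct parents. The total is $O(N + e \log (2\ee/e) + \sqrt{\ee}) = O(R)$ bits.

\item The values $\gap(y)$ for $y \in D$, stored by Lemma~\ref{lem:sums}. By Lemma~\ref{lem:gaps}, they take $O(R \log (2\lambda))$ bits.

\item The structures of Lemma~\ref{lem:rank} for the keys of $V_B$ and for the keys of $V_T$. They take $O(R \log (2\lambda))$ bits.

\item The information about the edges. Sort the edges $(u, v, \rho)$ by $\mu_u \rho$, breaking ties arbitrarily. For the $i$-th edge, let
\[
l_i = \rk(\mu_u \rho), \qquad r_i = \rk(\mu_{u+1} \rho), \qquad \ell_i = |\rho|.
\]
Store the nondecreasing sequence $(l_i)$ by Lemma~\ref{lem:tools}(1), the sequences $(r_i - l_i)$ and $(\ell_i)$ by Lemma~\ref{lem:sums}, and the range-maximum structure of Lemma~\ref{lem:tools}(3) for $(r_i)$. Since $r_i - l_i = \wid(u, \rho)$, Lemma~\ref{lem:widths} bounds the total by $O(R)$ bits.
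\end{enumerate}

Altogether, we use $\ee \log \sigma + O(R \log (2\lambda))$ bits, as claimed.

\subsection{Step 2: Auxiliary Operations}

\emph{Retrieving a key.} The $i$-th key of $V_T$ is available in constant time from component 2. Let $y$ be the $i$-th string of $V_B$. Component 1 gives $\rk(y)$, the set among $X$, $P$ and $D$ that contains $y$, and the index of $y$ in that set. We compute $\key(y)$ in constant time as follows.
\begin{itemize}
\item If $y \in X$, we read its key from component 2.
\item Let $y \in P$, with witness $x = (u, \pi C)$ and parent $x'$. We compute $\rk(\lo(x)) = \rk(y) - \wid(x)$. Since $\lo(x) \in X$, the previous case gives $\key(\lo(x)) = \psi(C) N + \rk(\lo(x'))$, from which we extract $\rk(\lo(x'))$. This rank and the position stored for $y$ identify $x'$ in the list of parents, so we can read $\wid(x')$. Then $\key(y) = \key(\lo(x)) + \wid(x')$.
\item If $y \in D$, let $y_0$ be the largest string of $X \cup P$ smaller than $y$. It exists because the left endpoint of the witness of $y$ is in $X$, and we find it by rank and select. Then $\key(y)$ is $\key(y_0)$ plus the gaps of the strings of $V_B$ after $y_0$ and up to $y$. These strings are consecutive in $D$, so the sum of their gaps is a difference of two prefix sums.
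\end{itemize}

In particular, our data structures are an encoding of $\A$. The keys determine every string of $V$, from right to left. For the $i$-th edge $(u, v, \rho)$, the values $l_i$ and $\ell_i$ then determine $\rho$ and $\mu_u$, and hence $u$. By Lemma~\ref{lem:infima}(2), we have $v = q(\mu_u \rho)$.

\emph{Counting keys.} Since keys are retrieved in constant time, Lemma~\ref{lem:rank} evaluates $\cnt_B$ and $\cnt_T$ in $O(\log (2 + b/\log w))$ time. We have $b = O(\log \sigma + \log\log \ee)$ and $\log w = \Theta(\log\log \ee)$, so this time is $O(\tau)$, where
\[
\tau = \log \Big( 2 + \frac{\log \sigma}{\log\log \ee} \Big).
\]

\emph{Listing the covering edges.} Suppose that we know $\rk(\beta)$ for some $\beta \in \Sigma^*$. The $i$-th edge covers $\beta$ if and only if $l_i \le \rk(\beta) < r_i$. In constant time, we compute the number $t$ of edges with $l_i \le \rk(\beta)$. We then apply the range-maximum recursion of Muthukrishnan~\cite{muthukrishnan} to $[1, t]$. On a nonempty range, find an index $i$ that maximizes $r_i$. If $r_i \le \rk(\beta)$, discard the range. Otherwise, report $i$ and recurse on the two sides of $i$. If $c$ edges cover $\beta$, this lists all of them in $O(1 + c)$ time.

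\subsection{Step 3: Solving the SMLG Problem}

For $k = 0, 1, \dots, m$, we compute $\rk(\alpha_k)$, $\rk(z^\omega \alpha_k)$ and $f(\alpha_k)$. For $k = 0$, these values are $1$, $N$ and $1$.

Let $k \ge 1$. We maintain the value of $\psi$ on the last $h$ characters of $0^h \alpha_k$ and on the last $h$ characters of $z^h \alpha_k$. Each value is updated in constant time, because $\psi(C[2, h]\, c) = \lfloor \psi(C)/\sigma \rfloor + c\, \sigma^{h-1}$. By Lemma~\ref{lem:lf}, we obtain $\rk(\alpha_k)$ and $\rk(z^\omega \alpha_k)$ in $O(\tau)$ time from the ranks computed in the iterations $k - 1$ and $k - h$. If $k < h$, we use the second case of the lemma for $\alpha_k$, and we write $z^\omega \alpha_k = z^\omega (z^{h-k} \alpha_k)$. The bit string that marks $\mu_1, \dots, \mu_{n+1}$ now gives $q(\alpha_k)$, $q(z^\omega \alpha_k)$ and $\rk(\mu_{q(\alpha_k)+1})$ in constant time.

We compute $f(\alpha_k)$ by Lemma~\ref{lem:recurrence}. To check condition (a), we list the edges $i$ that cover $\alpha_k$, and for each of them we inspect the bit $f(\alpha_{k - \ell_i})$, which is already known. Condition (b) holds if and only if some $i$ satisfies
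\[
\rk(\alpha_k) < l_i \le \min \big\{ \rk(z^\omega \alpha_k),\ \rk(\mu_{q(\alpha_k)+1}) - 1 \big\}.
\]
As the sequence $(l_i)$ is nondecreasing, this is checked in constant time.

By Lemma~\ref{lem:count}, at most $m$ edges are listed over all iterations. The total time is therefore $O(m\tau)$. After the last iteration, Lemma~\ref{lem:answer} gives the endpoints of $G_\dashv(\alpha)$.

\subsection{Step 4: String Acceptance}

In the same scan, we compute the bits $g(\alpha_k)$. We start from $g(\epsilon) = 1$. By Lemma~\ref{lem:recurrence}, $g(\alpha_k) = 1$ if and only if $g(\alpha_{k - \ell_i}) = 1$ for one of the edges $i$ listed in iteration $k$. By Lemma~\ref{lem:answer}, we accept if $g(\alpha) = 1$ and $q(\alpha) \in F$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Final Remarks}

The algorithm is online: after reading $k$ characters, it knows both answers for $\alpha_k$. Let us now derive the space bounds stated in the introduction.

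\begin{proof}[Proof of Corollary~\ref{cor:space}]
Point 1 follows from $\lambda \ge \log \sigma \ge 1$. For point 2, if $(\ee/e) \log \sigma$ tends to infinity, then so does $\max \{\ee/e, \log \sigma\}$. Since $\ee \ge \ee/e$, also $\lambda$ tends to infinity. For point 3, choose $\lambda_0$ such that the size is at most $(1+\delta)\, \ee \log \sigma$ whenever $\lambda \ge \lambda_0$. If $\lambda < \lambda_0$, then $\log \sigma < \lambda_0$, and either $\ee < \lambda_0^2\, e$ or $\log\log \ee < \lambda_0$. In both cases, the whole size $O(\ee \log \sigma)$ is at most $c_\delta\, e$ for a suitable $c_\delta$.
\end{proof}

These bounds should be compared with the following count.

\begin{prop}\label{prop:lower}
For $1 \le e \le \ee$ and $\sigma \ge 2$, every encoding of the Wheeler GDFAs with these parameters uses at least $\ee \log \sigma + e + (e-1) \log (\ee/e) - 1$ bits on some automaton.
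\end{prop}

\begin{proof}
Choose a string of length $\ee$, cut it into $e$ nonempty pieces, and use the pieces as the labels of a path leaving the initial state. Make the last state final, and choose freely which of the other $e$ states are final. The sets $I_u$ are distinct singletons, so the GDFA is Wheeler. Different choices give non-isomorphic automata, and the number of choices is $\sigma^{\ee} \binom{\ee - 1}{e - 1} 2^e \ge \sigma^{\ee} (\ee/e)^{e-1} 2^e$.
\end{proof}

Thus $(1+o(1))\, \ee \log \sigma$ bits are not enough unless $e = o(\ee \log \sigma)$. Moreover, let $\sigma = 2$ and $\ee = Ke$ for a fixed integer $K$, and let $e$ tend to infinity. Then the proposition rules out $\ee \log \sigma (1+o(1)) + ce$ bits for every constant $c \le \log K$. This is why, for unbounded labels, the space bound of Theorem~\ref{thm:old} has to take the form of point 3 of Corollary~\ref{cor:space}.

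\section{Conclusions and Future Work}

We have shown that the length of the labels is no obstacle to indexing Wheeler GDFAs. The query time is the same as for conventional Wheeler automata, and the leading term of the space is optimal.

Two quantitative questions remain. First, our query time is linear only for polylogarithmic alphabets. For larger alphabets, the factor $\tau$ is optimal for rank queries in near-linear space~\cite{bn}, but this is not a lower bound for the SMLG problem, and we do not know whether $O(m)$ time is possible within our space bound. Second, Proposition~\ref{prop:lower} gives a second-order term of order $e \log (2\ee/e)$, which our redundancy does not match in general. We have also not studied how quickly the index can be built.

Determinism is essential in Lemma~\ref{lem:count}, and there is evidence that it is needed for the theorem itself. A nondeterministic generalized automaton with one state and one loop for each word of a dictionary is Wheeler in the sense of~\cite{cotumaccio}, and acceptance in this automaton is the Word Break problem. Under the combinatorial $k$-Clique conjecture, no combinatorial algorithm solves that problem in $O(m\, \ee^{1/3 - \varepsilon} + \ee)$ time for a constant $\varepsilon > 0$~\cite{bringmann}. It would be interesting to determine the cost of long labels for arbitrary nondeterministic Wheeler generalized automata.

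\begin{thebibliography}{99}

\bibitem{tunneling}
J.~Alanko, T.~Gagie, G.~Navarro, and L.~Seelbach Benkner.
Tunneling on Wheeler graphs.
In \emph{Proc. DCC}, 2019.

\bibitem{belazzougui}
D.~Belazzougui.
Succinct dictionary matching with no slowdown.
In \emph{Proc. CPM}, 2010.

\bibitem{bn}
D.~Belazzougui and G.~Navarro.
Optimal lower and upper bounds for representing sequences.
\emph{ACM Transactions on Algorithms}, 11(4), 2015.

\bibitem{bender}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
\emph{Theoretical Computer Science}, 321(1), 2004.

\bibitem{bringmann}
K.~Bringmann, A.~Gr{\o}nlund, and K.~G. Larsen.
A dichotomy for regular expression membership testing.
In \emph{Proc. FOCS}, 2017.

\bibitem{clark}
D.~Clark.
\emph{Compact Pat Trees}.
PhD thesis, University of Waterloo, 1996.

\bibitem{conte}
A.~Conte, N.~Cotumaccio, T.~Gagie, G.~Manzini, N.~Prezza, and M.~Sciortino.
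Computing matching statistics on Wheeler DFAs.
In \emph{Proc. DCC}, 2023.

\bibitem{cotumaccio}
N.~Cotumaccio.
A Myhill-Nerode theorem for generalized automata, with applications to pattern matching and compression.
In \emph{Proc. STACS}, 2024. Extended version: arXiv:2302.06506.

\bibitem{epsilon}
N.~Cotumaccio.
Fast pattern matching with epsilon transitions.
In \emph{Proc. IWOCA}, 2025. arXiv:2505.04549.

\bibitem{delpratt}
O.~Delpratt, N.~Rahman, and R.~Raman.
Compressed prefix sums.
In \emph{Proc. SOFSEM}, 2007.

\bibitem{eilenberg}
S.~Eilenberg.
\emph{Automata, Languages, and Machines, Volume A}.
Academic Press, 1974.

\bibitem{elias}
P.~Elias.
Efficient storage and retrieval by content and address of static files.
\emph{Journal of the ACM}, 21(2), 1974.

\bibitem{equi}
M.~Equi, V.~M\"akinen, A.~I. Tomescu, and R.~Grossi.
On the complexity of string matching for graphs.
\emph{ACM Transactions on Algorithms}, 19(3), 2023.

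\bibitem{xbwt}
P.~Ferragina, F.~Luccio, G.~Manzini, and S.~Muthukrishnan.
Compressing and indexing labeled trees, with applications.
\emph{Journal of the ACM}, 57(1), 2009.

\bibitem{fm}
P.~Ferragina and G.~Manzini.
Indexing compressed text.
\emph{Journal of the ACM}, 52(4), 2005.

\bibitem{fischer}
J.~Fischer and V.~Heun.
Space-efficient preprocessing schemes for range minimum queries on static arrays.
\emph{SIAM Journal on Computing}, 40(2), 2011.

\bibitem{gagie}
T.~Gagie, G.~Manzini, and J.~Sir\'en.
Wheeler graphs: A framework for BWT-based data structures.
\emph{Theoretical Computer Science}, 698, 2017.

\bibitem{giammarresi}
D.~Giammarresi and R.~Montalbano.
Deterministic generalized automata.
\emph{Theoretical Computer Science}, 215, 1999.

\bibitem{grossi}
R.~Grossi, A.~Orlandi, R.~Raman, and S.~S. Rao.
More haste, less waste: Lowering the redundancy in fully indexable dictionaries.
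In \emph{Proc. STACS}, 2009.

\bibitem{kim}
S.-H. Kim, F.~Olivares, and N.~Prezza.
Faster prefix-sorting algorithms for deterministic finite automata.
In \emph{Proc. CPM}, 2023.

\bibitem{maso}
R.~Maso, N.~Prezza, and C.~Tosoni.
Faster cache-efficient pattern matching for deterministic Wheeler pangenome graphs.
arXiv:2607.02113, 2026.

\bibitem{muthukrishnan}
S.~Muthukrishnan.
Efficient algorithms for document retrieval problems.
In \emph{Proc. SODA}, 2002.

\bibitem{pt}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Time-space trade-offs for predecessor search.
In \emph{Proc. STOC}, 2006.

\bibitem{sadakane}
K.~Sadakane.
New text indexing functionalities of the compressed suffix arrays.
\emph{Journal of Algorithms}, 48(2), 2003.

\bibitem{simon}
I.~Simon.
String matching algorithms and automata.
In \emph{Results and Trends in Theoretical Computer Science}, LNCS 812, 1994.

\end{thebibliography}

\end{document}
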